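\documentclass[a4paper,12pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{ex}[defi]{Example}
\newtheorem{rem}[defi]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\spn}[1]{\operatorname{span}\{#1\}}
\newcommand{\PE}{\mathrm{PE}}
\newcommand{\MOPE}{\mathrm{MOPE}}

\title{A short proof of the characterization of multiple orthogonal polynomial ensembles of derivative type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wolfs' characterization of the multiple orthogonal polynomial ensembles of multiplicative and additive derivative type. One argument covers both settings. After a Mellin or Laplace transform, derivative type forces a Pearson equation. In turn, this equation gives an inclusion of vector spaces, and the converse follows by counting dimensions. Only the analyticity and injectivity of the transforms and elementary analysis are used, and the weights need not be positive. We also show by examples that the original wording has to be made precise in three places, most importantly by a non-degeneracy condition, which we determine explicitly.
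\end{abstract}

\section{Introduction}

Many products and sums of random matrices have a spectrum whose joint density can be written down exactly. Akemann, Ipsen and Kieburg found such a formula for the squared singular values of products of Ginibre matrices in \cite{AIK}. Kuijlaars and Stivigny then isolated the relevant class of densities in \cite{KS}.

\begin{defi}
Let $v_1,\dots,v_n$ be real functions on an interval $I$ with $x^{k-1}v_j\in L^1(I)$ for $1\le j,k\le n$. They define a polynomial ensemble $\PE[v_1,\dots,v_n]$ if, for some $Z_n\neq0$,
$$\frac{1}{Z_n}\prod_{1\le j<k\le n}(x_k-x_j)\,\det[v_j(x_k)]_{j,k=1}^n$$
is a probability density on $I^n$.
\end{defi}

The ensemble only depends on $V=\spn{v_1,\dots,v_n}$, and $\dim V=n$. We identify functions that agree almost everywhere.
\medbreak

Two additional structures on $V$ have proved useful. The first is due to Kuijlaars \cite{K} and gives access to a Riemann--Hilbert problem. Kuijlaars and Zhang found it for products of Ginibre matrices in \cite{KZ}. As in \cite{W}, we work on the step-line: given $r\ge1$ and $m\ge0$, we let $m_j$ be the number of $k\in\{1,\dots,m\}$ with $k\equiv j \bmod r$.

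\begin{defi}
Given real functions $w_1,\dots,w_r$, let
$$\W_m=\spn{x^{k-1}w_j \mid 1\le k\le m_j,\ 1\le j\le r}$$
be the span of the first $m$ terms of $w_1,\dots,w_r,xw_1,\dots,xw_r,x^2w_1,\dots$. If $V=\W_n$, we speak of a multiple orthogonal polynomial ensemble and write $\PE[v_1,\dots,v_n]=\MOPE[n;w_1,\dots,w_r]$.
\end{defi}

Since $m_1\ge\dots\ge m_r$, a triangular change of the weights, i.e.\ one that preserves every $\spn{w_1,\dots,w_j}$, preserves every $\W_m$.
\medbreak

The second structure is stable under products (Kieburg and K\"osters \cite{KK}) or sums (Kuijlaars and Rom\'an \cite{KR}) of independent invariant random matrices. In the \emph{multiplicative setting}, we take $I=\R_{>0}$ and $Df=-xf'$. In the \emph{additive setting}, we take $I=\R$ and $Df=f'$.

\begin{defi}
An $m$-dimensional space of functions on $I$ is of derivative type with respect to $\om$ if it equals $\spn{\om,D\om,\dots,D^{m-1}\om}$. For $m\geq2$, it is required that $\om\in C^{m-2}(I)$ and that $\om^{(m-2)}$ is locally absolutely continuous. A polynomial ensemble is of derivative type if its space $V$ is.
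\end{defi}

F\"orster, Kieburg and K\"osters related the positivity of these ensembles to P\'olya frequency functions in \cite{FKK}. The ensembles that carry both structures were characterized by Wolfs in \cite[Thm.~2.3 \& 2.6]{W}. Most of the weights that occur in the multiplicative setting had been studied in \cite{L,W2}. Since then, derivative type has been extended to biorthogonal ensembles \cite{CZ} and to pseudo-unitary ensembles \cite{WW}, but we know of no other proof of the characterization. Our purpose is to give a simpler one.

\section{Main results}\label{MAIN}

We treat the two settings together. If two formulas are separated by ``resp.'', the first is multiplicative and the second is additive. Put
\begin{align*}
&\hat f(s)=\int_0^\infty f(x)x^{s-1}dx, && TF(s)=F(s+1), && h=1,\\
\text{resp.}\quad&\hat f(s)=\int_{-\infty}^\infty f(x)e^{-sx}dx, && TF(s)=F'(s), && h=0.
\end{align*}
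Fix an open interval $\Sigma\subset\R_{>0}$, and let $L_\Sigma$ consist of the real functions whose transform converges absolutely on $\Sigma$. In the multiplicative setting, $\Sigma$ is assumed to be unbounded. This is slightly weaker than the assumption $\Z_{\ge1}\subset\Sigma$ under which the characterization is proved in \cite{W}, see Theorem~6.1 and the proof of Proposition~4.3 there. Identities in $s$ are understood up to analytic continuation.
\medbreak

A \emph{set of parameters} consists of a subset $J\subset\{1,\dots,r\}$, real numbers $b_j$ for $j\in J$, and a real polynomial $A(s)=c\prod_i(s+a_i)$, such that
\begin{equation}\label{DEG}
\max\{\deg A,\deg B\}=r,\qquad\text{where } B(s)=\prod_{j\in J}(s+b_j).
\end{equation}
In the multiplicative setting $c>0$, as the transforms are real. For $m\ge0$, put
\begin{equation}\label{OM}
\Om_m(s)=\frac{c^s\prod_i\Gamma(s+a_i)}{\prod_{j\in J}\Gamma(s+b_j+m_j)},
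\quad\text{resp.}\quad
\Om_m(s)=\frac{\exp\left(\int_{s_0}^s\frac{A(t)}{B(t)}dt\right)}{\prod_{j\in J}(s+b_j)^{m_j}},
\end{equation}
where $s_0\in\R$ only affects a constant factor. The weights of interest are given by
\begin{equation}\label{WEIGHTS}
\hat w_j(s)=(s-\sigma)^{j-1}\Om_j(s),\qquad j=1,\dots,r.
\end{equation}
Here $\sigma=0$, with one exception: if we are in the multiplicative setting and $b_j=0$ for some $j\ge2$, then $\sigma$ is any real number with $B(\sigma)\ne0$. For $\sigma=0$, the functions \eqref{WEIGHTS} and $\Om_n$ are those of \cite[Prop.~2.1 \& 2.4]{W}, where the exponents $d_1(i),d_2(i)\in\{0,1\}$ record which factors occur in $A$ and $B$.

We call the parameters \emph{non-degenerate} if the $n$ functions
$$T^{k-1}\big[(s-\sigma)^{j-1}\Om_j\big],\qquad 1\le k\le n_j,\quad 1\le j\le r,$$
are linearly independent. Up to sign these are the transforms of the $x^{k-1}w_j$, so the condition holds whenever $\MOPE[n;w_1,\dots,w_r]$ is defined.

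\begin{thm}\label{THM}
Let $r<n$ and suppose that $v_1,\dots,v_n\in L_\Sigma$ define a polynomial ensemble. In either setting, the following are equivalent:
\begin{itemize}
\item[$i)$] $\PE[v_1,\dots,v_n]=\MOPE[n;w_1,\dots,w_r]$ for some weights for which $\W_m$ is of derivative type for all $m\in\{1,\dots,n\}$,
\item[$ii)$] $\PE[v_1,\dots,v_n]=\MOPE[n;w_1,\dots,w_r]$ with weights as in \eqref{WEIGHTS},
\item[$iii)$] $\PE[v_1,\dots,v_n]$ is of derivative type with respect to a function $\om$ with $\hat\om=\Om_n$, for a non-degenerate set of parameters.
\end{itemize}
The same parameters serve in $ii)$ and $iii)$.
\end{thm}

Non-degeneracy is easy to check. The criterion below is not needed for Theorem~\ref{THM}.

\begin{prop}\label{CRIT}
Let $r<n$. A set of parameters is non-degenerate if and only if $\sigma+b_j\ne0$ for all $j\in J\setminus\{1\}$ and, for all $j\in J$ and $1\le k<n_j$,
$$A(-b_j-k)\ne0,\qquad\text{resp.}\qquad A(-b_j)\ne kB'(-b_j).$$
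\end{prop}

\begin{rem}\label{COMPARE}
Theorem \ref{THM} is \cite[Thm.~2.3 \& 2.6]{W}, made precise in three places. In each of them, the statement would otherwise be false.
\begin{itemize}
\item[$a)$] Non-degeneracy is not mentioned in \cite{W}. Without it, $iii)$ implies neither $i)$ nor $ii)$, see Examples \ref{EX_DEG_M} and \ref{EX_DEG_A}.
\item[$b)$] In \cite{W}, one always has $\sigma=0$. In the exceptional case above, this makes two of the weights equal, and $i)$ need not imply $ii)$, see Example \ref{EX_SIGMA}.
\item[$c)$] In \cite[Thm.~2.3 \& 2.6]{W}, condition $i)$ is phrased in terms of the ensembles $\MOPE[m;w_1,\dots,w_r]$. We read it as a condition on the spaces $\W_m$, as is done in \cite[Thm.~6.1 \& 6.3]{W}. If positivity of the smaller ensembles is added to $i)$, then $ii)$ and $iii)$ follow a fortiori, but the converse fails, see Examples \ref{EX_POS_M} and \ref{EX_POS_A}.
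\end{itemize}
\end{rem}

We keep two ideas from \cite{W}: derivative type becomes algebraic after the transform, and the first $r+1$ spaces give a first order equation. The proof there goes on to classify all nested families of derivative type, with exact degree conditions, and verifies these conditions by a separate induction in each setting. It also relies on a higher order differentiation theorem from \cite{BJ}, on a Laplace analogue of it, and on the generalized Bohr--Mollerup theorem of \cite{MZ}, for which the weights are assumed to be positive.

Here the classification and both inductions are replaced by the single inclusion \eqref{INCL}, which only requires upper bounds on degrees. The analytic input is reduced to the two short propositions of Section \ref{PRELIM}. The proof consists of Sections \ref{PRELIM}, \ref{ALG} and \ref{CHAR}. Section \ref{EX} only serves to justify Remark \ref{COMPARE}.

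\section{Preliminaries}\label{PRELIM}

\subsection{Mellin and Laplace transform}

Both transforms are injective on $L_\Sigma$ and produce analytic functions on $\Sigma$. If $f\in L_\Sigma$, then $xf\in L_\Sigma$ and
\begin{equation}\label{XT}
\widehat{xf}=T\hat f,\qquad\text{resp.}\qquad \widehat{xf}=-T\hat f.
\end{equation}
We write $\Pol_m$ for the real polynomials of degree less than $m$. The next result is \cite[Thm.~6.4 \& 6.5]{W}. Since all intermediate derivatives belong to $L_\Sigma$, a first order argument suffices.

\begin{prop}\label{DICT}
An $m$-dimensional space $E\subset L_\Sigma$ is of derivative type if and only if $\hat E=\Pol_mF$ for some function $F$. The correspondence is given by $F=\hat\om$.
\end{prop}
\begin{proof}
For $g\in L_\Sigma$, put $Kg(x)=\int_x^\infty g(t)\,dt/t$, resp.\ $Kg(x)=\int_{-\infty}^xg(t)\,dt$. Since $s>0$, Fubini's theorem gives $Kg\in L_\Sigma$ and $\widehat{Kg}=\hat g/s$. The function $Kg$ is a locally absolutely continuous solution of $Df=g$. It is the only one in $L_\Sigma$, because $L_\Sigma$ contains no non-zero constant.

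If $E$ is of derivative type, then $D^{k-1}\om=KD^k\om$ for $1\le k<m$, so $D^k\om$ has transform $s^k\hat\om$. Conversely, let $\hat E=\Pol_mF$, take $g\in E$ with $\hat g=s^{m-1}F$, and put $\om=K^{m-1}g$. Then $\om$ has the required regularity and $D^k\om=K^{m-1-k}g$ has transform $s^kF$ for $0\le k<m$. By injectivity, these functions span $E$.
\end{proof}

\subsection{A difference equation}

In the multiplicative setting, we will have to exclude a periodic factor. We use the classical log-convexity idea behind the Bohr--Mollerup theorem, see \cite{A}.

\begin{prop}\label{BM}
Let $F$ be real-analytic on $\Sigma$ with $B(s)F(s+1)=A(s)F(s)$, for real polynomials $A=c\prod_i(s+a_i)$ and $B=\prod_j(s+b_j)$. Suppose that $QF$ is the Mellin transform of a probability density $\rho\in L_\Sigma$ for some rational function $Q$. Then $c>0$ and $F$ is a constant multiple of
$$G(s)=c^s\,\frac{\prod_i\Gamma(s+a_i)}{\prod_j\Gamma(s+b_j)}.$$
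\end{prop}
\begin{proof}
For large $s$, the function $F=\hat\rho/Q$ has constant sign, so $c>0$. Since $G$ solves the same equation as $F$,
$$\varphi=\log|F/G|=\log\hat\rho-\log|QG|$$
is smooth and $1$-periodic on a half-line. We have $(\log\hat\rho)''\ge0$ by the Cauchy--Schwarz inequality. Moreover, $(\log|QG|)''\to0$ as $s\to\infty$, because $(\log\Gamma)''(z)=\sum_{k\ge0}(z+k)^{-2}$. Hence $\varphi''(s)=\lim_{k\to\infty}\varphi''(s+k)\ge0$. A convex periodic function is constant.
\end{proof}

\section{Examples}\label{EX}

Throughout this section $r=2$, and we freely use Section \ref{PROOF}. If $g>0$ and $\phi^{(m-1)}$ has no zeros on an interval, then $g,xg,\dots,x^{m-2}g,\phi g$ define a polynomial ensemble on it, provided that the moments exist. This follows from the mean value theorem for divided differences.

\subsection{Multiplicative setting}

\begin{ex}\label{EX_DEG_M}
Take $n=4$, $A=s^2$, $J=\{2\}$ and $b_2=-1$. Then $\Om_4=\Gamma(s)/s$ is the transform of $\om(x)=\int_x^\infty e^{-t}dt/t$. We have $D\om=g$ and $\om=\phi g$ with
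$$g(x)=e^{-x},\qquad \phi(x)=\int_0^\infty\frac{e^{-xt}}{1+t}dt.$$
Hence $V=\spn{g,xg,x^2g,\phi g}$, which gives an ensemble because $\phi'''<0$. The function $\phi$ has a logarithmic singularity, so it is not rational. Therefore $w,xw\in V$ forces $w/g$ to be a polynomial, and $V$ is not of the form $\spn{w_1,w_2,xw_1,xw_2}$.
\end{ex}

The next two examples use hypergeometric weights of the kind studied in \cite{LL}. Write $z=1-x$. For $p+q>0$, termwise integration and Gauss' summation formula show that
$$H_{p,q}(x)=\frac{z^{p+q-1}}{\Gamma(p+q)}\,{}_2F_1(p,q;p+q;z),\qquad 0<x<1,$$
extended by zero, has transform $\Gamma(s)^2/(\Gamma(s+p)\Gamma(s+q))$ for $s>0$. A classical consequence of Gauss' continued fraction \cite[\S69 \& \S89]{Wall} is that, for $p,q>0$,
\begin{equation}\label{GAUSS}
\frac{H_{p,q+1}(x)}{H_{p,q}(x)}=z\int_0^1\frac{d\mu(t)}{1-tz}
\end{equation}
with a finite positive measure $\mu$ that is not concentrated at $0$.

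We also need a uniqueness property of the Pearson chains of Section \ref{ALG}. The space $\hat V=\Pol_nF_n$ determines $F_n$ up to a constant, and $TF_n/F_n=A_n/(\ell_{n+1}\ell_{n+2})$. If this quotient has denominator $(s+\beta)^2$ in lowest terms, then $V$ determines $\ell_{n+1}$ and $\ell_{n+2}$, and thus every $F_m$, up to constants.

\begin{ex}\label{EX_SIGMA}
Take $n=3$, $A=(s-\frac12)^2$, $(b_1,b_2)=(-1,0)$ and $\Sigma=(\frac12,\infty)$. The positive weights $w_1=x^{-1/2}H_{1/2,1/2}$ and $w_2=x^{-1/2}H_{1/2,3/2}$ have transforms $\Om_1$ and $\Om_2$. By \eqref{GAUSS}, the first two derivatives of $w_2/w_1$ have no zeros on $(0,1)$. So $\W_1,\W_2,\W_3$ all give ensembles, and $i)$ holds because $\hat\W_m=\Pol_m\Om_m$ for $m\le 3$. Since $T\Om_3/\Om_3=(s-\frac12)^2/(s+1)^2$, any parameters in $ii)$ have $b_2=0$. With $\sigma=0$, both weights in \eqref{WEIGHTS} would then have transform $s\Om_2=\Om_1$, and $ii)$ would fail.
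\end{ex}

\begin{ex}\label{EX_POS_M}
Take $n=4$, $A=s^2$ and $b_1=b_2=-\frac14$. The weights $w_1=H_{3/4,-1/4}$ and $w_2=H_{3/4,3/4}>0$ have transforms $\Om_1$ and $\Om_2$, so they agree with \eqref{WEIGHTS} up to a triangular change. Comparing transforms gives $zw_1=\frac12w_2-\frac9{16}H_{3/4,7/4}$. By \eqref{GAUSS},
$$\phi(z):=\frac{w_1}{w_2}=\text{const}+\int\frac{d\nu(u)}{z-u},$$
where $\nu$ is a positive measure on $\{0\}\cup[1,\infty)$ that is not a point mass. For $z_1,\dots,z_4\in(0,1)$, multilinearity and symmetrization give, with a fixed sign,
$$\det\big[1,z_k,\phi(z_k),z_k\phi(z_k)\big]_{k=1}^4=\pm\frac12\prod_{j<k}(z_k-z_j)\iint\frac{(u-v)^2\,d\nu(u)\,d\nu(v)}{\prod_{k=1}^4(z_k-u)(z_k-v)}.$$
The double integral is positive, so $\W_4$ gives an ensemble that satisfies $ii)$. Since $T\Om_4/\Om_4=s^2/(s+\frac74)^2$, the first weight of any system as in $i)$ is a multiple of $w_1$. It changes sign because $\Om_1(\frac14)=0$, so it does not define a one-point ensemble.
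\end{ex}

\subsection{Additive setting}

Let $g(x)=e^{-x^2/2}/\sqrt{2\pi}$. Take $A=s^2+s+1$, $J=\{2\}$, $b_2=1$ and $s_0=0$, so that $\Om_m=(s+1)^{1-m_2}e^{s^2/2}$.

\begin{ex}\label{EX_DEG_A}
Let $n=4$. Then $\Om_4$ is the transform of $\om=\phi g$ with $\phi(x)=\int_0^\infty e^{xt-t-t^2/2}dt$. From $\om'+\om=g$, we get $V=\spn{g,xg,x^2g,\phi g}$. Here $\phi'''>0$, and $\phi$ grows too fast to be rational. As in Example \ref{EX_DEG_M}, we obtain an ensemble for which $i)$ and $ii)$ fail.
\end{ex}

\begin{ex}\label{EX_POS_A}
Let $n=3$. The weights \eqref{WEIGHTS} are $(1-x)g$ and $-xg$, so the GUE, with $V=\spn{g,xg,x^2g}$, satisfies $ii)$. For any weights as in $i)$, the quotient $w_1/g$ is a polynomial of degree at most one. If $w_1$ had constant sign, it would be a multiple of $g$. Then $\ell_2\ell_3=F_1/F_3$ would be constant and $\W_2=\spn{g,xg}$ would contain $xw_1$, which contradicts $\dim\W_3=3$.
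\end{ex}

\section{Proof of Theorem \ref{THM}}\label{PROOF}

\subsection{Algebraic description}\label{ALG}

We first name the structure that the two sequences in \eqref{OM} have in common.

\begin{defi}
A \emph{chain} is a sequence $(F_m)_{m\ge0}$ of non-zero real meromorphic functions such that
$$F_{m-1}=\ell_mF_m,\qquad \ell_m\in\Pol_2,\qquad \ell_{m+r}(s)=\ell_m(s+h),\qquad m\ge1.$$
We put $B=\ell_1\cdots\ell_r$ and $A_m=TF_m/F_{m+r}$. We call it a \emph{Pearson chain} if $A_m\in\Pol_{r+1}$ for some $m$. Given $\sigma\in\R$, we define
$$U_j=(s-\sigma)^{j-1}F_j\quad(1\le j\le r),\qquad U_{m+r}=TU_m\quad(m\ge1).$$
\end{defi}

One $F_m$ and $r$ consecutive non-zero $\ell_k\in\Pol_2$ can be prescribed freely, and they determine the chain. Since $F_0=BF_r$, the definition of $A_0$ amounts to the Pearson equation
\begin{equation}\label{PEARSON}
B\,TF_0=A_0F_0.
\end{equation}
The sequence $(\Om_m)_{m\ge0}$ is a Pearson chain with $A_0=A$. It has $\ell_j=s+b_j$ for $j\in J$ and $\ell_j=1$ for the other $j\le r$. For this chain, non-degeneracy means that $U_1,\dots,U_n$ are linearly independent.
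\medbreak

The next result is the core of the proof. Its first part is analogous to the stability of the Pearson equation that underlies the classical Rodrigues formula, see \cite{NU}.

\begin{prop}\label{CHAIN}
In a Pearson chain, all $A_m$ belong to $\Pol_{r+1}$ and have the same coefficient of $s^r$. Moreover, for all $m\ge1$,
\begin{equation}\label{INCL}
T(\Pol_mF_m)\subset\Pol_{m+r}F_{m+r}
\end{equation}
and $U_1,\dots,U_m\in\Pol_mF_m$. In particular, if $U_1,\dots,U_m$ are linearly independent, then they form a basis of $\Pol_mF_m$.
\end{prop}
\begin{proof}
Note that $F_m=BF_{m+r}$ in the additive setting. Apply $T$ to $F_{m-1}=\ell_mF_m$ and divide by $F_{m+r-1}=\ell_{m+r}F_{m+r}$. This gives
\begin{equation}\label{AM}
A_{m-1}=A_m,\qquad\text{resp.}\qquad A_{m-1}=A_m+\ell_m'B/\ell_m.
\end{equation}
As $\ell_m'B/\ell_m\in\Pol_r$, the first claim follows. For a polynomial $q$, we have
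\begin{equation}\label{TQ}
T(qF_m)=q(s+1)A_mF_{m+r},\qquad\text{resp.}\qquad T(qF_m)=(qA_m+q'B)F_{m+r},
\end{equation}
which proves \eqref{INCL}. Thus $U_m\in\Pol_mF_m$, which is clear for $m\le r$, holds for all $m$. Finally, the spaces $\Pol_mF_m$ increase with $m$ and have dimension $m$.
\end{proof}

\subsection{Characterization}\label{CHAR}

\begin{proof}[Proof of Theorem \ref{THM}: $ii)\Rightarrow i)$ and $ii)\Leftrightarrow iii)$]
We use the chain $(\Om_m)$. Assume $ii)$. By \eqref{XT}, we have $\hat\W_m=\spn{U_1,\dots,U_m}$. Since $\dim V=n$, the functions $U_1,\dots,U_n$ are linearly independent. Hence $\hat\W_m=\Pol_m\Om_m$ for all $m\le n$ by Proposition \ref{CHAIN}, and Proposition \ref{DICT} gives $i)$ and $iii)$.

Assume $iii)$. By the same two propositions, $U_1,\dots,U_n$ is a basis of $\hat V=\Pol_n\Om_n$. So $U_1,\dots,U_r$ are the transforms of some $w_1,\dots,w_r\in V$, and $\W_n=V$ by \eqref{XT} and injectivity.
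\end{proof}

\begin{proof}[Proof of Theorem \ref{THM}: $i)\Rightarrow iii)$]
We construct a Pearson chain, normalize it, and solve \eqref{PEARSON}.
\medbreak

\emph{Step 1: the chain.} By Proposition \ref{DICT}, we can write $\hat\W_m=\Pol_mF_m$ for $1\le m\le r+1$. For $m\ge2$, both $F_{m-1}$ and $s^{m-2}F_{m-1}$ lie in $\Pol_mF_m$. Hence $\ell_m=F_{m-1}/F_m$ is a polynomial of degree at most one. Consider the chain determined by $F_1$ and $\ell_2,\dots,\ell_{r+1}$. It is a Pearson chain, because $xw_1\in\W_{r+1}$ says that $TF_1\in\Pol_{r+1}F_{r+1}$.

Take any $\sigma$ that is not a zero of $\ell_2\cdots\ell_r$. For $2\le j\le r$, the function $U_j$ then lies in $\Pol_jF_j$ but not in $\Pol_{j-1}F_{j-1}=\ell_j\Pol_{j-1}F_j$. So $U_1,\dots,U_r$ arise from $\hat w_1,\dots,\hat w_r$ by a triangular change, and $U_1,\dots,U_n$ span $\hat\W_n=\hat V$. By Proposition \ref{CHAIN},
\begin{equation}\label{BASIS}
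U_1,\dots,U_n\ \text{ is a basis of }\ \hat V=\Pol_nF_n.
\end{equation}
In any chain, two such choices of $\sigma$ differ by a triangular change, so \eqref{BASIS} does not depend on the choice.
\medbreak

\emph{Step 2: normalization.} We arrange that \eqref{DEG} holds and that $\sigma=0$ is allowed in the additive setting. Put $R=TF_n/F_n$, so that $A_n=R\,\ell_{n+1}\cdots\ell_{n+r}$.

Suppose that $A_n/\ell_k\in\Pol_r$ for some $k\in\{n+1,\dots,n+r\}$. Replace $\ell_k$ by $\ell_k+\varepsilon(s+1)$, and keep $F_n$ and the other $r-1$ factors. The new $A_n$ is in $\Pol_{r+1}$, so these data determine a Pearson chain again. Its functions $U_1,\dots,U_n$ lie in the fixed space $\Pol_nF_n$. They depend polynomially on $\varepsilon$, because $F_j=\ell_{j+1}\cdots\ell_nF_n$ for $j\le r$. Hence \eqref{BASIS} persists for small $\varepsilon>0$.

If $\deg A_0<r$ and $\deg B<r$, then $A_n\in\Pol_r$ and some $\ell_k$ is constant. The replacement applies and raises $\deg B$. After at most $r$ replacements, we reach $\max\{\deg A_0,\deg B\}=r$.

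In the additive setting, $R$ has no pole at $0$. Indeed, by \eqref{BASIS} and Proposition \ref{DICT}, we have $F_n=\hat\om$ and $V=\spn{\om,\dots,\om^{(n-1)}}$. These functions and $x\om$ are integrable, so the derivatives have integral zero. Since $Z_n=n!\det[\int x^{k-1}v_j]\ne0$, we must have $\int\om\ne0$. The Laplace integral of $\om$ converges for $0\le s<\sup\Sigma$, and $R(s)\to-\int x\om/\int\om$ as $s\downarrow0$ by dominated convergence. Consequently, if $\ell_k(0)=0$, then $A_n/\ell_k\in\Pol_r$. The replacement moves this zero away from $0$ and changes neither $\deg A_n$ nor $\deg B$. We may therefore assume that $B(0)\ne0$.
\medbreak

\emph{Step 3: solving the Pearson equation.} Multiply the $F_m$ by constants to make all $\ell_m$ monic. Then $A=A_0$ and $\ell_1,\dots,\ell_r$ provide the parameters. In the additive setting, \eqref{PEARSON} gives $F_0=\kappa\Om_0$ for a constant $\kappa\ne0$.

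In the multiplicative setting, integrate the ensemble over $x_2,\dots,x_n$. The result is a probability density $\rho$ that is a linear combination of the functions $x^kv_j$. By \eqref{XT}, \eqref{INCL} and \eqref{BASIS}, its transform is a rational multiple of the analytic function $F_0=\ell_1\cdots\ell_nF_n$. Proposition \ref{BM} shows that $c>0$ and $F_0=\kappa\Om_0$.

In both settings, we obtain $F_m=\kappa\Om_m$ for all $m$. The value of $\sigma$ prescribed in Section \ref{MAIN} is not a zero of $\ell_2\cdots\ell_r$, so \eqref{BASIS} holds for it. Thus the parameters are non-degenerate and $\hat V=\Pol_n\Om_n$. By Proposition \ref{DICT}, this is $iii)$.
\end{proof}

\subsection{Non-degeneracy}

\begin{proof}[Proof of Proposition \ref{CRIT}]
In the chain $(\Om_m)$, write $U_m=q_m\Om_m$ with $q_m\in\Pol_m$. By Proposition \ref{CHAIN}, the functions $U_1,\dots,U_n$ are linearly independent if and only if $q_m\notin\ell_m\Pol_{m-1}$ for all $m\le n$. Write $m=j+kr$ with $1\le j\le r$ and $0\le k<n_j$.

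If $j\notin J$, then $\ell_m=1$, and $\deg A=r$ by \eqref{DEG}. Hence $\deg q_m=m-1$ by \eqref{TQ}, and the condition holds.

If $j\in J$, the condition is $q_m(z_k)\ne0$, where $z_k=-b_j-kh$ is the zero of $\ell_m$. We have $q_j(z_0)=(-b_j-\sigma)^{j-1}$, and \eqref{TQ} gives
$$q_m(z_k)=q_{m-r}(z_{k-1})\,A_{m-r}(z_k),\qquad k\ge1.$$
By \eqref{AM}, the last factor is $A(-b_j-k)$, resp.\ $A(-b_j)-kB'(-b_j)$. For the latter, note that $\ell_i'B/\ell_i$ takes the value $B'(-b_j)$ at $-b_j$ if $i\equiv j\bmod r$, and vanishes there otherwise.
\end{proof}

\end{document}
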